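\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Signs of characteristic numbers]{Signs of characteristic numbers of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
The Rozansky--Witten invariant of the necklace with three beads is positive for every compact hyperk\"ahler manifold of dimension at least six. In dimension six, we deduce Sawon's sign conjecture, the negativity of all Chern character numbers and, for $b_2\geq 7$, the positivity of the Euler characteristic.
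\end{abstract}

\maketitle

Let $X$ be a compact hyperk\"ahler manifold of complex dimension $2n$. By this we mean a simply connected compact K\"ahler manifold for which $H^{2,0}(X)$ is spanned by a symplectic form $\sigma$. Rozansky and Witten \cite{RW}, see also \cite{Kap}, associate with an oriented trivalent graph $\Gamma$ with $2k\leq 2n$ vertices a class $\beta_\Gamma\,\bar\sigma^k\in H^{2k}(X,\ko_X)$. We write $\beta_k$ for the number attached to the necklace $\Theta_k$, a cycle of length $2k$ in which every second edge is doubled. Hitchin and Sawon \cite{HS} express $\beta_1$ through the $L^2$-norm of the curvature, so $\beta_1>0$.

Sawon \cite[Conj.\ 1]{Saw} conjectures that
$$(-1)^{k-1}\beta_k>0\quad\text{for all }k\leq n.$$
In the same direction, Oberdieck, Song, and Voisin \cite{OSV} ask whether the numbers $(-1)^n\int\ch_{2k_1}\cdots\ch_{2k_p}$ and $\int c_{2k_1}\cdots c_{2k_p}$, with $\sum k_i=n$, are always positive. For fourfolds, the conjecture and the first question are settled by Guan's bounds on the Betti numbers \cite{Guan}, see \cite{Saw,OSV}. Sawon also checks his conjecture on the known examples of dimension six and eight. The case $k=2$ is predicted by Beckmann and Song \cite{BS} as well. For the Todd class, positivity holds in all dimensions by work of Jiang \cite{Jiang}.

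We prove the conjecture and answer the first question in dimension six.

\begin{thm}\label{thm:six}
Let $X$ be a compact hyperk\"ahler manifold of dimension six.
\begin{enumerate}
\item[(i)] Sawon's conjecture holds for $X$.
\item[(ii)] The numbers $\int\ch_2^3$, $\int\ch_2\ch_4$, and $\int\ch_6$ are negative.
\item[(iii)] If $b_2(X)\geq7$, then $\int c_2^3$, $\int c_2c_4$, and the topological Euler characteristic $\int c_6$ are positive.
\end{enumerate}
\end{thm}

The known sixfolds have $b_2=7,8$, or $23$, and the bound $b_2\leq23$ was recently obtained in \cite{FWWZ}. The main step towards Theorem \ref{thm:six} is the case $k=3$ of the conjecture, which we establish in every dimension and in a quantitative form.

\begin{thm}\label{thm:main}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n\geq6$. Then $\beta_2<0$ and
$$\frac{5(b_2-2)}{(2n+3)(b_2+2n-4)}\,\beta_2^2\ \leq\ \beta_1\beta_3\ \leq\ \beta_2^2.$$
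In particular, $\beta_3>0$.
\end{thm}

The upper bound is attained by the Hilbert cube of a K3 surface and by O'Grady's sixfold, see the table in \cite[Sec.\ 5]{Saw}. The theorem also determines, in all dimensions $2n\geq 6$, the signs of the generalized Fujiki constants of $\ch_2^3$, $\ch_2\ch_4$, and $\ch_6$, see Corollary \ref{cor:Fujiki}. We do not decide the sign of $\beta_k$ for $k\geq4$, nor that of the Euler characteristic of a sixfold with $b_2\leq6$.

The proof combines Kapranov's description of the Atiyah class as a Lie bracket \cite{Kap,RoWi} with Verbitsky's Lefschetz theory for hyperholomorphic bundles \cite{Ver}. Hodge--Riemann relations in ordinary cohomology were applied to characteristic classes in \cite{Guan,Jiang,BS,Saw}. We apply them to cubic expressions in the Atiyah class, which lie in $H^3$ of tensor bundles. These relations concern primitive classes, and primitivity in degree three depends on the groups $H^1$ of tensor bundles, which are not known. The new ingredient is Proposition \ref{prop:van}. It shows that the Atiyah class annihilates the relevant part of these groups, because the two sides of a commutator identity have opposite Hodge--Riemann signs.

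\section{Cohomology of tensor bundles}
Throughout, $n\geq3$ and $T$ is the holomorphic tangent bundle of $X$. We fix a Ricci-flat K\"ahler metric, whose holonomy group is $\Sp(n)$, and put
$$m\coloneqq h^1(X,T)=b_2(X)-2\geq1.$$
We first set up an index calculus for the cohomology of the tensor powers of $T$. Then we determine the signs in the Hodge--Riemann relations and apply them in degree two.

\subsection{}
For $q+r$ even, let
$$M^q_r\coloneqq H^q(X,T^{\otimes r}).$$
We regard $T$ as a purely odd vector bundle and use the Koszul sign rule, so that a $(0,q)$-form with values in $T^{\otimes r}$ has parity $q+r$. In this convention $\sigma$ is a symmetric form on $T$. The spaces $M^q_r$ come with tensor products, permutations of the $r$ slots, contractions of two slots by $\sigma$, and the element $\delta\in M^0_2$ inverse to $\sigma$.

All elements of $M^q_r$ are even. Hence, these operations obey the same rules as those for tensors on a Euclidean vector space, with no further signs, cf.\ \cite{RoWi}. The scalars are the elements of $H^*(X,\ko_X)=\CC[\bar\sigma]/(\bar\sigma^{n+1})$, and the dimension is replaced by the superdimension
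$$d\coloneqq\delta_{aa}=-2n.$$
Here and below, indices only label slots, and a repeated index denotes a contraction. For $x,y$ with the same number of slots, we write $x\cdot y\coloneqq x_{a_1\ldots a_r}y_{a_1\ldots a_r}$. Tensors with two slots are multiplied as matrices, with $\tr(x)\coloneqq x_{aa}$. A tensor is \emph{traceless} if all contractions of two of its slots vanish. The same notation applies to tensor-valued forms at a point.

The Atiyah class of $T$ defines a class in $H^1(X,\Sym^3T)$, see \cite{Kap}. In our convention this is a totally skew tensor $f=f_{abc}\in M^1_3$. It is non-zero, since $c_2(X)\neq0$. Every $x\in M^q_r$ is invariant under $f$, in the sense that
\begin{equation}\label{eqn:inv}
\sum_{i=1}^r f_{ea_ic}\,x_{a_1\ldots a_{i-1}\,c\,a_{i+1}\ldots a_r}=0.
\end{equation}
This is the naturality of the Atiyah class. Indeed, up to a constant, the left hand side is represented by the curvature of $T^{\otimes r}$ applied to a $\bar\partial$-closed form $x$, and this equals $\bar\partial\nabla^{1,0}x$. For $x=f$, equation \eqref{eqn:inv} is the Jacobi identity.

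\subsection{}
The Hodge theory in the next statement is due to Verbitsky \cite[Sec.\ 4]{Ver}. As our argument depends on the sign in (iii), we include a proof.

\begin{prop}\label{prop:HR}
{\rm (i)} For every parallel subbundle $V\subset T^{\otimes r}$, multiplication by $\bar\sigma$ and an operator $\Lambda$ of degree $-2$ generate an action of $\mathfrak{sl}_2$ on $H^*(X,V)$, which commutes with parallel bundle maps. For $q\leq n$,
$$H^q(X,V)=\ker(\Lambda)\oplus\bar\sigma H^{q-2}(X,V),$$
and the classes in $\ker(\Lambda)$, called primitive, are annihilated by $\bar\sigma^{n-q+1}$.

{\rm (ii)} The spaces $M^q_r$ carry antilinear involutions $x\mapsto x^*$ that fix $\delta$ and commute with products, permutations, and contractions. After rescaling $f$, we have $f^*=f$. The class $\theta\coloneqq f\cdot f$ is a non-zero multiple of $\bar\sigma$.

{\rm (iii)} If $0\neq x\in M^q_r$ is primitive and $q\leq n$, then $(-1)^{(q+r)/2}\,x\cdot x^*$ is a positive multiple of $\theta^q$.
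\end{prop}

\begin{proof}
Let $W$ be the bundle of $(0,1)$-forms, which the Hermitian metric $h$ identifies with $T$. After scaling $\sigma$, the equation $\sigma(v,jw)=h(v,w)$ defines a parallel antilinear map $j$ with $j^2=-1$ on $T$, and hence on $W$. Extend it multiplicatively to a map $x\mapsto x^*$ on $\bigwedge^qW\otimes T^{\otimes r}$. This is an involution for $q+r$ even. It commutes with all tensor operations, because $\sigma(jv,jw)=\overline{\sigma(v,w)}$.

The bundle $\bigwedge^*W$ is the spinor bundle of $X$, and the curvature tensor lies in $\mathfrak{sp}(n)\otimes\mathfrak{sp}(n)$. Thus, the Lichnerowicz formula \cite[Thm.\ II.8.17]{LM} on $\bigwedge^*W\otimes T^{\otimes r}$ takes the form
$$2\Delta_{\bar\partial}=\nabla^*\nabla+\sum\xi_i\otimes\eta_i,$$
where at each point $\xi_i$ and $\eta_i$ belong to the real Lie algebra $\mathfrak{sp}(n)$ and act on the two factors. It follows that $\Delta_{\bar\partial}$ commutes with multiplication by $\bar\sigma$, with its adjoint $\Lambda$, with parallel bundle maps, and with $x\mapsto x^*$. This proves (i) and defines the involution on cohomology. It is multiplicative there, since it commutes with the harmonic projection.

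The curvature form representing $f$ takes values in an $\Sp(n)$-invariant real form of the irreducible representation $\Sym^4T\subset W\otimes T^{\otimes3}$. The involution defines another such real form, and the two differ by a constant factor. So we can achieve $f^*=f$.

We now compute at a point. Choose a unit vector $e\in T$ and a unitary basis $w_1,jw_1,\ldots,w_n,jw_n$ of $W$, and let $z_i\coloneqq w_i\otimes e$. Then $z_i\cdot z_i^*=\pm w_i\wedge jw_i$, with a universal sign. Hence, $\ell\coloneqq\sum z_i\cdot z_i^*$ is a non-zero constant multiple of $\bar\sigma$. Consider the sesquilinear form
$$(x,y)\mapsto(x\cdot y^*)\,\ell^{n-q}/\ell^n$$
on $\bigwedge^q_{\rm prim}W\otimes T^{\otimes r}$. It is the product of $h^{\otimes r}$ with an invariant form on the irreducible representation $\bigwedge^q_{\rm prim}W$. Therefore, it is a constant multiple $c(q,r)$ of the Hermitian metric.

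For the primitive element $x=z_1\otimes\cdots\otimes z_q$ we have $x\cdot x^*=\prod_{i\leq q}z_i\cdot z_i^*$, which shows $c(q,q)>0$. Replacing any $x$ by $x\otimes\delta$ multiplies $x\cdot x^*$ by $d<0$. Thus, $(-1)^{(r-q)/2}c(q,r)>0$ for all $r\equiv q\bmod 2$.

The harmonic representative of a primitive class $x\neq0$ is primitive at every point. Integrating over $X$, we find that $(-1)^{(r-q)/2}x\cdot x^*$ is a positive multiple of the class $\ell^q$. Applied to $x=f$, this says that $\theta$ is a negative multiple of $\ell$. The remaining assertions follow.
\end{proof}

From now on $f^*=f$. For $x\in M^q_r$ and $y\in M^{q'}_r$ with $q+q'\leq2n$, define the symmetric bilinear pairing $\langle x,y\rangle\in\CC$ by
$$x\cdot y=\langle x,y\rangle\,\theta^{(q+q')/2}.$$
We will use two criteria for primitivity.

\begin{lem}\label{lem:prim}
Let $V\subset T^{\otimes r}$ be a parallel subbundle preserved by $j$.
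\begin{enumerate}
\item[(i)] If $V$ consists of traceless tensors and $s<r$, then every class in $H^2(X,T^{\otimes s}\otimes V)$ is primitive.
\item[(ii)] If $r$ is odd and $x\in H^3(X,V)$ satisfies $\langle x,a\rangle=0$ for all $a\in H^1(X,V)$, then $x$ is primitive.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), it suffices to show $H^0(X,T^{\otimes s}\otimes V)=0$. By Bochner's principle and the self-duality of $V$, a section corresponds to an $\Sp(n)$-equivariant map $V\to T^{\otimes s}$. Extend this map to $T^{\otimes r}$. By the first fundamental theorem of invariant theory, it is a linear combination of maps given by matchings of the $r+s$ slots. As $s<r$, each matching contracts two slots of $V$, so the map vanishes on $V$.

For (ii), write $x=x'+\theta a$ with $x'$ primitive. From $\theta^{n-2}x'=0$ we get $x'\cdot a^*=0$ in $H^4(X,\ko_X)$. Hence, $\langle a,a^*\rangle=\langle x,a^*\rangle=0$, and $a=0$ by Proposition \ref{prop:HR}.
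\end{proof}

\subsection{}
Let $K_{ab}\coloneqq f_{ace}f_{bce}\in M^2_2$. The contraction $\tr(K^k)$ is the one prescribed by the necklace $\Theta_k$. With the orientations used in \cite{Saw}, we thus have
$$\tr(K^k)=t_k\,\theta^k,\qquad t_k\coloneqq\beta_k/\beta_1^k.$$
Note that $t_k$ does not depend on the scaling of $f$ and that $t_1=1$.

The pairing on $M^1_1=H^1(X,T)$ is non-degenerate by Proposition \ref{prop:HR}. Choose an orthonormal basis $v^1,\ldots,v^m$ and let $P_{ab}\coloneqq\sum_iv^i_av^i_b\in M^2_2$. This tensor does not depend on the basis, so $P^*=P$. By definition and by \eqref{eqn:inv} applied to the $v^i$,
\begin{equation}\label{eqn:P}
\tr(P)=m\theta,\qquad P^2=\theta P,\qquad f_{eac}P_{cb}=0,\qquad KP=0.
\end{equation}
The first of the following two inequalities is due to Guan for $n=2$ and can be found in \cite{Saw,BS} in general.

\begin{lem}\label{lem:t2}
We have $\displaystyle-\frac1{2n+m}\leq t_2\leq-\frac1{(2n+1)(n+3)}$.
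\end{lem}

\begin{proof}
The class $K_0\coloneqq K+(\theta\delta-P)/(2n+m)\in M^2_2$ is traceless and, therefore, primitive. It is fixed by the involution, so $0\leq\langle K_0,K_0\rangle=t_2+1/(2n+m)$.

Next, $B_{abce}\coloneqq f_{abg}f_{ceg}$ has the symmetries of a curvature tensor, with Ricci contraction $K$ and $\langle B,B\rangle=t_2$. Its Weyl part
$$B_0\coloneqq B-\frac{K_{ac}\delta_{be}+K_{be}\delta_{ac}-K_{ae}\delta_{bc}-K_{bc}\delta_{ae}}{d-2}+\theta\,\frac{\delta_{ac}\delta_{be}-\delta_{ae}\delta_{bc}}{(d-1)(d-2)}$$
is a traceless class in $M^2_4$, fixed by the involution. Hence,
$$0\geq\langle B_0,B_0\rangle=\langle B_0,B\rangle=\frac{d-6}{d-2}\,t_2+\frac2{(d-1)(d-2)}.$$
For $d=-2n$ this is the second inequality.
\end{proof}

\section{Primitive classes of degree three}
The aim of this section is to show that certain cubic expressions in $f$ are primitive. By Lemma \ref{lem:prim}, we have to control their pairings with arbitrary classes of degree one.

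\subsection{}
It is convenient to write a tensor $x$ that is symmetric in $p$ of its slots as a homogeneous polynomial $\varphi=x_{\ldots c_1\ldots c_p}u_{c_1}\cdots u_{c_p}$ in a formal vector variable $u$. Multiplication by $u_a$ and the derivative $\partial_a$ are then tensor operations, with $[\partial_a,u_b]=\delta_{ab}$. If $\varphi$ and $\psi$ correspond to $x$ and $y$, we put
$$(\varphi,\psi)\coloneqq p!\,\langle x,y\rangle.$$
With respect to this pairing, $u_a$ and $\partial_a$ are adjoint.

We will work with matrix-valued polynomials $\varphi=\varphi_{ab}(u)$. The basic example is
$$A\coloneqq u_eA_e,\qquad (A_e)_{ab}\coloneqq f_{eab}.$$
For such a polynomial, \eqref{eqn:inv} reads
\begin{equation}\label{eqn:inv2}
[A_e,\varphi]=-f_{egc}\,u_g\partial_c\varphi,\quad\text{and in particular}\quad[A_e,A_g]=-f_{egc}A_c.
\end{equation}
Define
$$U\varphi\coloneqq A\varphi,\qquad U^\dagger\varphi\coloneqq-A_e\partial_e\varphi,\qquad(D\varphi)_c\coloneqq f_{cab}\varphi_{ab}.$$
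As the matrices $A_e$ are skew, $U^\dagger$ is adjoint to $U$.

Assume that $\varphi$ is skew, i.e.\ $\varphi_{ab}=-\varphi_{ba}$. Contracting the second equation in \eqref{eqn:inv2} with $\varphi_{eg}$ yields $2\varphi_{eg}f_{eac}f_{gcb}=-(D\varphi)_cf_{cab}$. In matrix notation, this is
\begin{equation}\label{eqn:sandwich}
A_c\,\varphi\,A_c=-\tfrac12(D\varphi)_cA_c.
\end{equation}

\begin{lem}\label{lem:comm}
Let $\varphi,\psi\in M^1_{p+2}$ be skew matrix-valued polynomials of degree $p$. Then
$$(U\varphi,U\psi)=(U^\dagger\varphi,U^\dagger\psi)+\tfrac12(D\varphi,D\psi).$$
\end{lem}

\begin{proof}
Using both equations in \eqref{eqn:inv2} and then \eqref{eqn:sandwich}, we compute
\begin{align*}
(U^\dagger U-UU^\dagger)\psi&=-A_eA_e\psi-[A_e,A_g]\,u_g\partial_e\psi\\
&=-A_cA_c\psi-A_c\,f_{cge}\,u_g\partial_e\psi\\
&=-A_cA_c\psi+A_c[A_c,\psi]\\
&=-A_c\psi A_c=\tfrac12(D\psi)_cA_c.
\end{align*}
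Now pair with $\varphi$.
\end{proof}

For a compact Lie algebra, all three terms of this identity would be non-negative when $\varphi=\psi$ is real. In cohomology, the sign of each term depends on the number of slots, which forces them to vanish.

\begin{prop}\label{prop:van}
Let $\varphi\in M^1_{p+2}$ be a skew matrix-valued polynomial of degree $p$. If $f\otimes\varphi\in M^2_{p+5}$ is primitive, then
$$U\varphi=0,\qquad U^\dagger\varphi=0,\qquad D\varphi=0.$$
\end{prop}

\begin{proof}
The three classes are images of $f\otimes\varphi$ under parallel bundle maps, so they are primitive. Since $f^*=f$, Lemma \ref{lem:comm} for $\psi=\varphi^*$ gives
$$(U\varphi,(U\varphi)^*)=(U^\dagger\varphi,(U^\dagger\varphi)^*)+\tfrac12(D\varphi,(D\varphi)^*).$$
Here, $U\varphi\in M^2_{p+3}$, whereas $U^\dagger\varphi$ and $D\varphi$ lie in $M^2_{p+1}$. Multiply the equation by $(-1)^{(p+5)/2}$. By Proposition \ref{prop:HR}, the left hand side is then non-negative and both terms on the right are non-positive. So all three terms are zero, and the same proposition shows that the classes vanish.
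\end{proof}

\subsection{}
By \eqref{eqn:inv}, the matrix $K$ commutes with $A_e$. Hence, the tensor $(KA_e)_{ab}$ is skew in $a,b$ as well as in $e,b$, and thus totally skew. Together with \eqref{eqn:sandwich}, this gives
\begin{equation}\label{eqn:rules}
K_{eg}A_g=KA_e=A_eK,\qquad A_eA_e=-K,\qquad A_eA_gA_e=-\tfrac12KA_g.
\end{equation}
In particular,
\begin{equation}\label{eqn:AK}
(A,A)=1,\qquad(A,KA)=t_2,\qquad(KA,KA)=(A,K^2A)=t_3.
\end{equation}

\begin{cor}\label{cor:upper}
The class $x\coloneqq KA-t_2\theta A\in H^3(X,\Sym^3T)$ is primitive. Consequently, $t_3\leq t_2^2$.
\end{cor}

\begin{proof}
We check the condition of Lemma \ref{lem:prim} (ii). Clearly, $\langle x,f\rangle=0$. So, let $a\in H^1(X,\Sym^3T)$ satisfy $f\cdot a=0$. As $\Sym^3T$ is irreducible, the full contraction identifies $H^0(X,\Sym^3T\otimes\Sym^3T)$ with $\CC$. It maps $\Lambda(f\otimes a)$ to $\Lambda(f\cdot a)=0$, which shows that $f\otimes a$ is primitive.

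Proposition \ref{prop:van}, applied to $\varphi_{bc}=u_ea_{ebc}$, yields $f_{gbc}a_{ebc}=0$. Therefore, $x\cdot a=K_{eg}f_{gbc}a_{ebc}=0$, and $x$ is primitive. Finally, $x^*=x\in M^3_3$, so Proposition \ref{prop:HR} gives $0\geq(x,x)=t_3-t_2^2$.
\end{proof}

\subsection{}
The lower bound for $t_3$ comes from tensors with five slots. For a symmetric matrix $S$, write $S(u)\coloneqq S_{ab}u_au_b$ and $\Delta_S\coloneqq S_{ab}\partial_a\partial_b$. The operator $\Delta_S$ is adjoint to multiplication by $S(u)$. For $S=\delta$, we simply write $|u|^2$ and $\Delta$.

Let $S\in\{\delta,K,P\}$. The Leibniz rule gives
$$\Delta_S(A^3)=2S_{eg}(A_eA_gA+A_eAA_g+AA_eA_g).$$
Treating $K(u)A$ and $P(u)A$ in the same way, and using \eqref{eqn:P} and \eqref{eqn:rules}, we obtain
\begin{equation}\label{eqn:Lap}
\begin{aligned}
\Delta_S(A^3)&=-5SKA,\\
\Delta_S(K(u)A)&=2\tr(SK)A+4SKA,\\
\Delta_S(P(u)A)&=2\tr(SP)A.
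\end{aligned}
\end{equation}

For real numbers $\lambda,\mu,\nu$, consider the skew matrix-valued cubic
$$x\coloneqq\lambda A^3+\mu K(u)A+\frac{\nu-\mu}{m}P(u)A\ \in M^3_5.$$
By \eqref{eqn:Lap},
\begin{equation}\label{eqn:Dx}
\Delta x=2\nu\,\theta A+(4\mu-5\lambda)KA.
\end{equation}
Every linear polynomial $y$ satisfies $\Delta(|u|^2y)=2(d+2)y=-4(n-1)y$. Hence,
$$x_0\coloneqq x+\frac{|u|^2\Delta x}{4(n-1)}$$
is annihilated by $\Delta$. Furthermore, $A_{ab}u_b=0$ implies $(x_0)_{ab}u_b=0$. Applying $\Delta$ to this equation shows $\partial_b(x_0)_{ab}=0$. As $x_0$ is skew, it is thus traceless.

\begin{cor}\label{cor:prim5}
The class $x_0\in M^3_5$ is primitive.
\end{cor}

\begin{proof}
Let $V\subset T^{\otimes5}$ be the bundle of traceless, skew matrix-valued cubics, and let $\varphi\in H^1(X,V)$. By Lemma \ref{lem:prim} (i), the class $f\otimes\varphi$ is primitive. So $U^\dagger\varphi=0$ by Proposition \ref{prop:van}. Now, $x=Uy$ for the quadratic polynomial
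$$y=\lambda A^2+\Big(\mu K(u)+\frac{\nu-\mu}{m}P(u)\Big)\delta.$$
Using $\Delta\varphi=0$, we find $(x_0,\varphi)=(x,\varphi)=(y,U^\dagger\varphi)=0$. Lemma \ref{lem:prim} (ii) applies.
\end{proof}

\section{Inequalities and characteristic numbers}
It remains to evaluate the Hodge--Riemann form on $x_0$. The resulting family of inequalities proves Theorem \ref{thm:main} and, for suitable values of the parameters, controls the Euler characteristic in dimension six.

\subsection{}
We first compute the only pairing that does not follow directly from \eqref{eqn:Lap}.

\begin{lem}\label{lem:A3}
We have $(A^3,A^3)=\frac52t_3$.
\end{lem}

\begin{proof}
By definition, $(A^3,A^3)\,\theta^3=-\sum_w\tr(A_aA_bA_c\,w)$, where $w$ runs through the products of $A_a,A_b,A_c$ in all six orders. By \eqref{eqn:rules}, the orders $cba$, $cab$, $bca$, $bac$, and $acb$ contribute $1$, $\frac12$, $\frac12$, $\frac14$, and $\frac14$ times $\tr(K^3)$.

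For the order $abc$, use $A_cA_a=A_aA_c-f_{cae}A_e$ and $f_{cae}A_aA_e=-\frac12KA_c$, both of which follow from \eqref{eqn:inv2}. This gives
\begin{align*}
A_aA_bA_cA_aA_bA_c&=(A_aA_bA_a)(A_cA_bA_c)-f_{cae}A_a(A_bA_eA_b)A_c\\
&=-\tfrac14K^3+\tfrac14K^3=0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:master}
For all real numbers $\lambda,\mu,\nu$,
\begin{multline*}
4(n-1)\Big(\frac{2(\nu-\mu)^2}{m}+2\mu^2t_2+\big(\tfrac52\lambda^2-10\lambda\mu+4\mu^2\big)t_3\Big)\\
+4\nu^2+4\nu(4\mu-5\lambda)\,t_2+(4\mu-5\lambda)^2\,t_3\ \geq\ 0.
\end{multline*}
\end{prop}

\begin{proof}
The class $x_0\in M^3_5$ is primitive and fixed by the involution. Hence, by Proposition \ref{prop:HR},
$$0\leq4(n-1)(x_0,x_0)=4(n-1)(x_0,x)=4(n-1)(x,x)+(\Delta x,\Delta x).$$
Adjointness, \eqref{eqn:Lap}, and \eqref{eqn:AK} yield
$$(K(u)A,A^3)=-5t_3,\quad(K(u)A,K(u)A)=2t_2+4t_3,\quad(P(u)A,P(u)A)=2m.$$
They also show that $P(u)A$ is orthogonal to $A^3$ and to $K(u)A$. Together with Lemma \ref{lem:A3}, this identifies $(x,x)$ with the expression in large parentheses. The last three terms add up to $(\Delta x,\Delta x)$, by \eqref{eqn:Dx} and \eqref{eqn:AK}.
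\end{proof}

For $\lambda=1$ and $\mu=0$, the proposition reads
$$5(2n+3)\,t_3\geq20\nu t_2-\frac{4(m+2n-2)}m\,\nu^2.$$
The choice $\nu=5mt_2/(2(m+2n-2))$ leads to
$$t_3\geq\frac{5m}{(2n+3)(m+2n-2)}\,t_2^2.$$
Moreover, $t_2<0$ by Lemma \ref{lem:t2} and $t_3\leq t_2^2$ by Corollary \ref{cor:upper}. As $\beta_1>0$, this proves Theorem \ref{thm:main} and, with it, Theorem \ref{thm:six} (i).

\subsection{}
The generalized Fujiki constant $C(\gamma)$ of a characteristic class $\gamma\in H^{4k}(X,\mathbb Q)$ is defined by $\int\gamma\,\alpha^{2n-2k}=C(\gamma)\,q_X(\alpha)^{n-k}$ for $\alpha\in H^2(X,\CC)$, where $q_X$ is the Beauville--Bogomolov--Fujiki form. For $k=n$, it is the characteristic number $\int\gamma$.

We recall how Chern characters are expressed by graphs, see \cite[Sec.\ 4]{HS} and \cite{SawThesis,NW}. Let $w_{2k}$ be the wheel with $2k$ spokes. Let $\Gamma=\langle w_{2k_1}\cdots w_{2k_p}\rangle$ be the sum of the graphs obtained by joining the spokes in pairs in all possible ways. If $\sum k_i\leq n$, then $C(\ch_{2k_1}\cdots\ch_{2k_p})$ is a positive multiple of $(-1)^p\beta_\Gamma$. Writing $\Theta=\Theta_1$, one has in graph homology
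$$\langle w_2^3\rangle=\Theta^3+6\Theta\Theta_2+8\Theta_3,\qquad\langle w_2w_4\rangle=\tfrac52\Theta\Theta_2+10\Theta_3,\qquad\langle w_6\rangle=\tfrac{35}4\Theta_3.$$

\begin{cor}\label{cor:Fujiki}
For every compact hyperk\"ahler manifold of dimension at least six, the constants $C(\ch_2^3)$, $C(\ch_2\ch_4)$, and $C(\ch_6)$ are negative.
\end{cor}

\begin{proof}
They are positive multiples of $-(1+6t_2+8t_3)$, $t_2+4t_3$, and $-t_3$, respectively. Now use $-\frac17\leq t_2<0$ and $0<t_3\leq t_2^2$.
\end{proof}

The case $n=3$ is Theorem \ref{thm:six} (ii).

\subsection{}
Assume from now on that $n=3$. Let $b>0$ be the Rozansky--Witten invariant of $\Theta^3$, normalized as in \cite{Saw}. By \cite[Sec.\ 5]{Saw}, and omitting the integral signs,
\begin{align*}
b&=\tfrac{24}{35}(31c_2^3-44c_2c_4+16c_6),\\
b\,t_2&=-\tfrac8{35}(11c_2^3-26c_2c_4+12c_6),\\
b\,t_3&=\tfrac8{35}(c_2^3-3c_2c_4+3c_6).
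\end{align*}
With $E\coloneqq1+21t_2+138t_3$, these equations are equivalent to
$$8c_2^3=b(1+6t_2+8t_3),\qquad16c_2c_4=b(1+11t_2+28t_3),\qquad48c_6=bE.$$
Suppose $b_2\geq7$, i.e.\ $m\geq5$. Then $t_2\geq-\frac1{11}$ and $t_3>0$, so $c_2^3$ and $c_2c_4$ are positive. We have to show $E>0$.

For $n=3$, Proposition \ref{prop:master} becomes
\begin{multline}\label{eqn:six}
4\nu^2+\frac{16(\nu-\mu)^2}m+\big(16\mu^2+4\nu(4\mu-5\lambda)\big)t_2\\
+(45\lambda^2-120\lambda\mu+48\mu^2)\,t_3\geq0.
\end{multline}
For $(\lambda,\mu,\nu)=(-4,3,\frac{45}{23})$, the coefficients of $t_2$ and $t_3$ are $21\cdot\frac{432}{23}$ and $138\cdot\frac{432}{23}$. The inequality then says
$$276\,E\geq51-\frac{256}m.$$
This proves $E>0$ for $m\geq6$.

For $m=5$ we use integrality in addition. Let $\chi^p\coloneqq\chi(X,\Omega_X^p)$, so that $\chi^0=4$. The Riemann--Roch formula gives
\begin{gather*}
c_2^3=7272\chi^0-184\chi^1-8\chi^2,\qquad c_2c_4=1368\chi^0-208\chi^1-8\chi^2,\\
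c_6=36\chi^0-16\chi^1+4\chi^2,
\end{gather*}
see again \cite[Sec.\ 5]{Saw}. Substituting, one finds that $N\coloneqq\frac5{576}b=3948+19\chi^1+\chi^2$ is an integer and that
\begin{equation}\label{eqn:N}
N(1+3t_2)=2880,\qquad c_6=\tfrac{12}5NE=4(N-3912-23\chi^1).
\end{equation}
Evaluating \eqref{eqn:six} at $(-4,3,2)$ and at $(-7,5,\frac{67}{20})$, we get
$$6+125t_2+810t_3\geq0\quad\text{and}\quad53.602+1137t_2+7605t_3\geq0.$$
In terms of $E$, these inequalities are
\begin{equation}\label{eqn:E}
135\,E\geq-3-40t_2\quad\text{and}\quad7605\,E\geq207.924+2799\,t_2,
\end{equation}
where the decimals are exact.

Suppose $E\leq0$. Then \eqref{eqn:E} implies $0.07428<-t_2\leq0.075$. By \eqref{eqn:N}, this gives $3706\leq N\leq3716$. The first inequality in \eqref{eqn:E} now shows $E>-0.0003$, and hence $-4<c_6\leq0$. Since $c_6$ is divisible by four, it vanishes, and \eqref{eqn:N} yields $N\equiv2\bmod23$. However, $3705$ and $3728$ are consecutive members of this residue class. This contradiction shows $E>0$ and completes the proof of Theorem \ref{thm:six}.

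\end{document}
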